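\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Pro}{\mathcal{P}}

\begin{document}
\title[Order Approximation by Rounding]{Order Approximation of Probability Measures by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an ordered metric space in which order intervals form a neighborhood basis. A theorem of Lawson states that if $M$ is suitably exhausted by order intervals, then every stochastically ordered pair of probability measures with finite first moment is a Wasserstein limit of ordered pairs of finitely supported uniform measures. We prove this by writing down the approximating pair in one step. Its order is read off from the formula, and its convergence follows from dominated convergence. No coupling, duality or density theorem is used, and two of the original hypotheses drop out. Combined with Hall's marriage theorem, the same formula removes the exhaustion hypothesis altogether.
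\end{abstract}

\maketitle

\section{Introduction}
A contractive barycentric map on a metric space $M$, in the sense of K.-T. Sturm \cite{Stu}, is defined on the Wasserstein space $\Pro^1(M)$ but is determined by its values on the set $\Pro_0(M)$ of finitely supported uniform measures. When $M$ is ordered, one would like its monotonicity to be determined there as well. For this purpose J. Lawson \cite[Theorem 4.8]{La} gave conditions under which each pair $q\leq p$ in $\Pro^1(M)$ is a limit of pairs $q_n\leq p_n$ in $\Pro_0(M)$, and he deduced that the Karcher barycenter of positive operators is monotonic. His proof passes to measures of bounded support, then to measures of finite support, and then to rational weights. Each stage has its own distance estimate and its own verification of the order.

In this paper we prove the theorem with no intermediate measures. We cut a large order interval into small cells and round the mass of each cell down to a multiple of $1/N$, which gives finite support and rational weights at once. All leftover mass is handled by one estimate. The two resulting measures are then compared directly with each other. For this comparison the small intervals around the cells need only meet the large interval, and they do so automatically. The complete proof consists of Lemmas \ref{L:cells} and \ref{L:round} and Theorem \ref{T:main}; the later sections contain consequences and an extension.

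The device of moving mass to the endpoints of small order intervals, and leftover mass to the endpoints of a large one, is taken from \cite{La}. For positive matrices, truncation at the endpoints of a large interval also appears in work of F. Hiai and Y. Lim \cite[Section 3]{HL}, who refer to S. Kim and H. Lee \cite{KL}. Rounding cell masses is a standard way to produce empirical measures. Our contribution is to show that a single rounding does all of the work.

The shortest earlier argument known to us is that of T. Fritz and P. Perrone \cite[Proposition 3.3.1]{FP}, which applies to Radon measures on any ordered metric space. They obtain a coupling of $q$ and $p$ concentrated on the graph of the order from H. Kellerer's extension \cite{Ke} of a theorem of V. Strassen \cite{Str}, and they apply the density of empirical measures to that coupling. The work is thus done by two quoted theorems, the first resting on duality for marginal problems. We use neither. Moreover, Lawson's theorem assumes neither completeness of the space nor tightness of the measures, and under its hypotheses such a coupling need not exist (Example \ref{E:nocoupling}).

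\section{Preliminaries}
Throughout, $(M,d,\leq)$ is an \emph{ordered metric space}, a metric space with a partial order whose graph is closed. We write $B_r(a)$ for an open ball and $[l,u]=\{x:l\leq x\leq u\}$ for an order interval. A set $U$ is an \emph{upper set} if $x\in U$ and $x\leq y$ imply $y\in U$.

As in \cite{La}, $\Pro^1(M)$ consists of the Borel probability measures $\mu$ whose support has measure $1$ and for which $\int d(x,a)\,d\mu(x)<\infty$ for $a\in M$. Its subset $\Pro_0(M)$ consists of the measures $\frac1N\sum_{j=1}^N\delta_{x_j}$, repetitions being allowed. The \emph{Wasserstein distance} $d^W(\mu,\nu)$ is the infimum of the cost $\int d(x,y)\,d\omega$ over all \emph{couplings} $\omega$, that is, probability measures on $M\times M$ with marginals $\mu$ and $\nu$. In the \emph{stochastic order}, $\mu\leq\nu$ means that $\mu(U)\leq\nu(U)$ for every open upper set $U$.

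Supports are separable \cite{MS}. Indeed, a maximal $1/k$-separated subset of the support is countable, since the balls of radius $1/(2k)$ about its points are disjoint and have positive measure, and the union of these subsets over $k$ is dense in the support.

\begin{definition}
We say that $M$ has an \emph{interval basis} if each neighborhood of each point $x$ contains an order interval having $x$ in its interior.
\end{definition}

\begin{lemma}\label{L:cells}
Let $M$ have an interval basis, let $q,p\in\Pro^1(M)$, let $A$ be a Borel set, and let $\ve>0$. There are countably many disjoint nonempty Borel sets $E_i\subseteq A$, covering $A$ up to a $(q+p)$-null set, such that each $E_i$ lies in an order interval $[l_i,u_i]$ of diameter at most $\ve$.
\end{lemma}

\begin{proof}
The interiors of the order intervals of diameter at most $\ve$ cover $M$. By separability, countably many of them, say $V_1,V_2,\ldots$, cover both supports. Take the nonempty sets among $(A\cap V_i)\setminus\bigcup_{j<i}V_j$.
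\end{proof}

Since $l_i,u_i\in[l_i,u_i]$, both endpoints are within $\ve$ of every point of $E_i$.

\section{Approximating Probability Measures by Rounding}
The one distance estimate that we need does not involve the order.

\begin{lemma}\label{L:round}
Let $\mu\in\Pro^1(M)$ and $c\in M$. Let $E$ be a countable disjoint union of Borel sets $E_i$, and let $x_i$ be within $\ve$ of every point of $E_i$. For each $N$ let $m_i=m_i(N)$ be a multiple of $1/N$ in $[0,\mu(E_i)]$, and suppose that $m_i\to\mu(E_i)$ as $N\to\infty$ for each $i$. Then
$$\mu_N=\sum_i m_i\delta_{x_i}+\Big(1-\sum_i m_i\Big)\delta_c$$
belongs to $\Pro_0(M)$, and
$$\limsup_{N\to\infty} d^W(\mu,\mu_N)\leq\ve+\int_{M\setminus E}d(x,c)\,d\mu(x).$$
\end{lemma}

\begin{proof}
The nonnegative integers $Nm_i$ have sum at most $N$, so $\mu_N\in\Pro_0(M)$. Put $h_N=m_i/\mu(E_i)$ on each $E_i$ of positive measure and $h_N=0$ elsewhere. Send the fraction $h_N$ of the mass in $E_i$ to $x_i$, and all remaining mass to $c$. This gives the coupling
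$$\sum_i (h_N\mu)|_{E_i}\times\delta_{x_i}+\big((1-h_N)\mu\big)\times\delta_c$$
of $\mu$ and $\mu_N$, whose cost is at most $\ve+\int(1-h_N(x))\,d(x,c)\,d\mu(x)$. Since $0\leq h_N\leq1$ and $h_N\to\chi_E$ almost everywhere, dominated convergence finishes the proof.
\end{proof}

\section{Approximation of Ordered Pairs}
We can now prove Lawson's theorem.

\begin{theorem}\label{T:main}
Let $M$ have an interval basis and be the union of an increasing sequence of order intervals $A_n=[z_n,w_n]$. Assume there are $a\in M$ and positive numbers $K$ and $r_n$ with
$$B_{r_n}(a)\subseteq A_n\quad\text{and}\quad d(a,z_n),\,d(a,w_n)\leq Kr_n\qquad\text{for all }n.$$
If $q\leq p$ in $\Pro^1(M)$, then there are $q_n\leq p_n$ in $\Pro_0(M)$ with $d^W(q,q_n)\to0$ and $d^W(p,p_n)\to0$.
\end{theorem}

\begin{proof}
Fix $\ve>0$. It suffices to find $q'\leq p'$ in $\Pro_0(M)$ within $2\ve$ of $q$ and $p$ respectively. For $x\notin A_n$ we have $d(x,a)\geq r_n$, so $d(x,z_n)$ and $d(x,w_n)$ are at most $(1+K)d(x,a)$. By dominated convergence, one of the $A_n$, call it $A=[z,w]$, satisfies
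$$\int_{M\setminus A}d(x,z)\,dq(x)<\ve,\qquad\int_{M\setminus A}d(x,w)\,dp(x)<\ve.$$
Take $E_i\subseteq[z,w]\cap[l_i,u_i]$ from Lemma \ref{L:cells} and set
\begin{align*}
q'&=\sum_i\alpha_i\delta_{l_i}+\Big(1-\sum_i\alpha_i\Big)\delta_z,&\alpha_i&=\frac{\lfloor Nq(E_i)\rfloor}{N},\\
p'&=\sum_i\beta_i\delta_{u_i}+\Big(1-\sum_i\beta_i\Big)\delta_w,&\beta_i&=\frac{\lfloor Np(E_i)\rfloor}{N}.
\end{align*}
By Lemma \ref{L:round} these measures lie in $\Pro_0(M)$ and, for large $N$, are within $2\ve$ of $q$ and $p$.

Let $U$ be an open upper set. If $l_i\in U$, then $E_i\subseteq U$, and if $u_i\notin U$, then $E_i\cap U=\emptyset$. Hence
\begin{equation}\label{E:key}
\sum_{i:\,l_i\in U}\alpha_i\ \leq\ q(U)\ \leq\ p(U)\ \leq\ 1-\sum_{i:\,u_i\notin U}\beta_i.
\end{equation}
When $z\notin U$ and $w\in U$, the two ends of \eqref{E:key} are $q'(U)$ and $p'(U)$. For the other cases, note that $z\leq w$, and that any point of $E_i$ shows $z\leq u_i$ and $l_i\leq w$. So $z\in U$ gives $p'(U)=1$, and $w\notin U$ gives $q'(U)=0$. Thus $q'\leq p'$.
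\end{proof}

\begin{remark}
Theorem 4.8 of \cite{La} is this statement with two further assumptions: each $A_n$ is metrically bounded and lies in the interior of $A_{n+1}$. The proof above uses neither.
\end{remark}

The next example shows that in this generality a proof cannot start from an ordered coupling of $q$ and $p$. It uses sets of full outer measure, a classical source of counterexamples for marginal problems (compare \cite{Sh}).

\begin{example}\label{E:nocoupling}
Let $\lambda$ be Lebesgue measure, and split $[0,1]$ into two sets $T$ and $T'$ of outer measure $1$. Give
$$M=\mathbb R^2\setminus\big((T'\times\{0\})\cup(T\times\{1\})\big)$$
the maximum metric and the coordinatewise order. Squares with corners in $M$ provide an interval basis. The closed balls $A_n$ of radius $n$ about $a=(0,\frac12)$ satisfy all the other hypotheses of \cite[Theorem 4.8]{La}.

Let $q$ and $p$ be the probability measures induced by outer Lebesgue measure on the closed subsets $T\times\{0\}$ and $T'\times\{1\}$ of $M$. Under each, the first coordinate is uniform on $[0,1]$. If an open upper set $U$ meets $T\times\{0\}$ and $s=\inf\{t\in T:(t,0)\in U\}$, then $q(U)\leq1-s\leq p(U)$. Hence $q\leq p$. Under a coupling concentrated on $\{(x,y):x\leq y\}$, the difference $y_1-x_1$ of first coordinates would be nonnegative with mean $0$, so $x_1=y_1$ almost surely. This is impossible, since $x_1\in T$ and $y_1\in T'$ almost surely.
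\end{example}

\section{Cones with the Thompson Metric}
Let $\Omega$ be a nonempty open convex cone in a Banach space, whose closure is a normal cone defining the order. The Thompson metric \cite{Th} on $\Omega$ is
$$d(x,y)=\min\{r\geq0:e^{-r}x\leq y\leq e^rx\}.$$
It induces the norm topology, so the order is closed. As in \cite[Proposition 5.2]{La}, the theorem applies at once.

\begin{corollary}\label{C:Thompson}
Each pair $q\leq p$ in $\Pro^1(\Omega)$ is a Wasserstein limit of pairs $q_n\leq p_n$ in $\Pro_0(\Omega)$.
\end{corollary}

\begin{proof}
The closed ball of radius $r$ about $x$ is $[e^{-r}x,e^rx]$, so $\Omega$ has an interval basis. In Theorem \ref{T:main} take any $a\in\Omega$, $A_n=[e^{-n}a,e^na]$, $r_n=n$ and $K=1$.
\end{proof}

\section{Matchings and Barycenters}
For applications to means one wants the atoms of the approximating measures to be ordered in pairs. In \cite[Section 6]{La} this is arranged afterwards by Hall's marriage theorem \cite{Ha}: a bipartite graph with $N$ vertices on each side has a perfect matching if every set $J$ of vertices on the first side has at least $|J|$ neighbors. If this theorem is to be used anyway, then the intervals $A_n$ are unnecessary, because \eqref{E:key} is already Hall's condition. The link between matchings and Strassen's theorem is well known \cite[Section 11.6]{Du}, \cite{Ko}, as is the device of padding a graph with vertices joined to everything.

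\begin{theorem}\label{T:match}
Let $M$ have an interval basis, let $q\leq p$ in $\Pro^1(M)$, and let $\ve>0$. For all large $N$ there are points $x_j\leq y_j$, $1\leq j\leq N$, with
$$d^W\Big(q,\frac1N\sum_{j=1}^N\delta_{x_j}\Big)<2\ve,\qquad d^W\Big(p,\frac1N\sum_{j=1}^N\delta_{y_j}\Big)<2\ve.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:cells} with $A=M$ and define $\alpha_i,\beta_i$ as before. Then \eqref{E:key} still holds, since its proof did not involve $z$ or $w$. Form a list containing $N\alpha_i$ copies of $l_i$ for each $i$, and a second list containing $N\beta_i$ copies of $u_i$ for each $i$. Pad both to length $N$ with blanks. Join an entry $x$ of the first list to an entry $y$ of the second if either is blank or if $x\leq y$.

Hall's condition need only be checked for a nonempty set $J$ of nonblank entries of the first list. Let $L$ be the set of entries of the second list with no neighbor in $J$; none of these is blank. As the order is closed,
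$$U=\{x\in M:x\not\leq y\text{ for every }y\in L\}$$
is an open upper set. It contains every entry of $J$ and no entry of $L$, so \eqref{E:key} gives $|J|\leq N-|L|$. Hence there is a perfect matching.

Fix $a\in M$ and replace each matched pair containing a blank by $(a,a)$. We obtain $N$ pairs $x_j\leq y_j$. The proportion of pairs replaced is at most $2-\sum_i\alpha_i-\sum_i\beta_i$, which tends to $0$ as $N\to\infty$ by dominated convergence. Thus for each $i$ the surviving parts of the weights $\alpha_i$ and $\beta_i$ still tend to $q(E_i)$ and $p(E_i)$. Lemma \ref{L:round} with $c=a$ gives both estimates.
\end{proof}

\begin{corollary}
Let $M$ have an interval basis and let $G:\Pro^1(M)\to M$ be continuous. If $G(\frac1N\sum_{j=1}^N\delta_{x_j})$ is order preserving in $(x_1,\ldots,x_N)$ for each $N$, then $q\leq p$ implies $G(q)\leq G(p)$.
\end{corollary}

\begin{proof}
Apply $G$ to the measures of Theorem \ref{T:match}, let $\ve\to0$, and use the closedness of the order.
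\end{proof}

On the positive invertible elements of a monotone complete unital $C^*$-algebra with the Thompson metric, the Karcher mean is order preserving in its variables and extends to a contractive map on $\Pro^1$ \cite{LL14,LL17}. The corollary therefore recovers Lawson's result that this extension is monotonic.

\section{Future Work}
The interval basis cannot simply be omitted from Theorem \ref{T:match}. With $T,T',q,p$ as in Example \ref{E:nocoupling}, consider the planar set
$$(T\times\{0\})\cup([0,1]\times\{\tfrac12\})\cup(T'\times\{1\}),$$
now ordered by $x\leq y$ if $x_1=y_1$ and $x_2\leq y_2$. An open upper set $U$ with middle section $B$ satisfies $q(U)\leq\lambda(B)\leq p(U)$, so $q\leq p$. But no point of the bottom row lies below a point of the top row, so the conclusion of Theorem \ref{T:match} fails for small $\ve$. Completeness of $M$, which makes the measures Radon, is another sufficient condition by \cite{FP}. It would be of interest to characterize the ordered metric spaces in which every ordered pair of measures can be approximated.

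\end{document}
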